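# A short proof of the $A_\infty$ property of parabolic measure for operators of Kolmogorov type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Litsgård and Nyström proved that the parabolic measure of $\nabla_X\cdot(A\nabla_X)+X\cdot\nabla_Y-\partial_t$ is an $A_\infty$ weight, under Carleson conditions on the coefficients and the boundary. We give a short proof of the full theorem by testing the equation for $\log u$ against one explicit weight. The equation is never differentiated, and no square function criterion for $A_\infty$ is needed.

## 1. Introduction

### 1.1 Setting and statement

Let $m\ge1$. Write points of $\mathbb R^{2m+1}$ as $P=(X,Y,t)$, with $X=(x,x_m)$ and $Y=(y,y_m)$, and put
$$p=(x,y,t)\in\mathbb R^{2m-1},\qquad \xi=(x,Y,t)\in\mathbb R^{2m}.$$
We use the dilations $(rX,r^3Y,r^2t)$ and the group law and quasi-distance
$$\tilde P\circ P=(\tilde X+X,\ \tilde Y+Y-t\tilde X,\ \tilde t+t),\qquad d(P,\tilde P)=\tfrac12\big(\|\tilde P^{-1}\circ P\|+\|P^{-1}\circ\tilde P\|\big),$$
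where $\|P\|=|X|+|Y|^{1/3}+|t|^{1/2}$. The same formulas apply to the variables $p$. Balls are denoted by $\mathcal B_r$. In $p$-space, $|\mathcal B_r|\approx r^n$ with $n=4m-2$.

We consider
$$\mathcal L=\nabla_X\cdot(A\nabla_X)+X\cdot\nabla_Y-\partial_t\quad\text{in}\quad\Omega=\{x_m>\psi(p)\}.$$
Set $\Sigma=\partial\Omega$, $\delta=d(\cdot,\Sigma)$, $\Delta_r(P)=\Sigma\cap\mathcal B_r(P)$ and $d\sigma=\sqrt{1+|\nabla_x\psi|^2}\,d\xi$. Define
$$\beta(p,s)^2=\inf_L\ s^{-n-2}\int_{\mathcal B_s(p)}|\psi-L|^2,$$
where $L$ ranges over affine functions of $x$ alone. The hypotheses are the following.

**(H1)** $|\psi(p)-\psi(q)|\le M_1\|q^{-1}\circ p\|$ for all $p,q$.

**(H2)** $A$ is real, symmetric, smooth and independent of $y_m$, and $\kappa^{-1}I\le A\le\kappa I$.

**(H3)** For all $p_0$ and $r>0$,
$$\int_0^r\int_{\mathcal B_r(p_0)}\beta(p,s)^2\,\frac{dp\,ds}{s}\le M_2r^n.$$

**(H4)** For all $P_0\in\Sigma$ and $r>0$,
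$$\int_{\Omega\cap\mathcal B_r(P_0)}\Big(|\nabla_XA|^2\delta+|(X\cdot\nabla_Y-\partial_t)A|^2\delta^3\Big)\,dP\le\Gamma r^{n+3}.$$

These follow from the hypotheses of [LN1]. There, (H3) is imposed on a number $\gamma_\psi\ge\beta$, defined by one particular choice of $L$. Condition (H4) is imposed on dyadic Carleson boxes, which changes $\Gamma$ only by a factor $C(m,M_1)$. (The arXiv text of [LN1] misprints the radius of the ball in (H3) as the integration variable. Read that way, the condition would follow from (H1), which does not suffice; see §1.4.)

We have $\sigma(\Delta_r)\approx r^{n+3}$. Let $\mathbb D$ be Christ's dyadic grid on $\Sigma$ [Ch]. Each $Q\in\mathbb D$ has a length $\ell(Q)$ and a centre $P_Q$ with
$$\Delta_{\ell(Q)/C}(P_Q)\subset Q\subset\Delta_{C\ell(Q)}(P_Q),\qquad C=C(m,M_1).\tag{1}$$
The forward reference points, called $A^+_{r,\Lambda}$ in [LN1], are
$$V_r=\big(0,\Lambda r,0,-\tfrac23\Lambda r^3,r^2\big),\qquad V_r(P)=P\circ V_r.$$
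Let $\omega^P$ be the parabolic measure of $\mathcal L$ in $\Omega$ with pole $P$.

**Theorem** ([LN1, Theorem 3.2]). *Assume (H1)–(H4). There are constants $\Lambda=\Lambda(m,M_1)$ and $c=c(m,\kappa,M_1)$, and constants $\tilde c\ge1$ and $\eta\in(0,1)$ depending only on $m,\kappa,M_1,M_2,\Gamma$, with the following property. Let $Q_0\in\mathbb D$, $R\ge c\,\ell(Q_0)$ and $\omega=\omega^{V_R(P_{Q_0})}$. Then*
$$\tilde c^{-1}\Big(\frac{\sigma(E)}{\sigma(Q)}\Big)^{1/\eta}\le\frac{\omega(E)}{\omega(Q)}\le\tilde c\,\Big(\frac{\sigma(E)}{\sigma(Q)}\Big)^{\eta}$$
*for every dyadic $Q\subset Q_0$ and every Borel set $E\subset Q$.*

### 1.2 Previous work

The result for the heat equation is due to Lewis and Murray [LM]. Carleson conditions on coefficients were treated by Hofmann and Lewis [HL] in the parabolic case and by Kenig and Pipher [KP] in the elliptic case. Nyström [N] proved the theorem for $A=I$, and Litsgård and Nyström [LN1] proved it in general. When the coefficients and the domain do not depend on $(Y,t)$, the paper [LN3] gives a reduction to elliptic measure.

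To my knowledge, the proof in [LN1] is the only previous proof of the general statement. It has two main parts.

1. Following [KKPT] (see also [KKiPT, DPP]), good $\epsilon_0$-covers are used to construct a bounded solution whose square function is large on a given set of small parabolic measure.
2. A Carleson estimate for that square function is proved by closing a system of five coupled integral inequalities. These involve $\nabla_Xu$, the transport derivative of $u$, $\nabla_X^2u$, $\nabla_Yu$ and $\nabla_X\nabla_Yu$. They require differentiating the equation in both $X$ and $Y$.

### 1.3 What is new

We replace both parts by one inequality, Proposition 4. For solutions $u\ge1$, at unit scale, it says
$$\int_{\text{boundary}}\log u\le C+C\int_{\text{interior}}(\log u)^2.$$
Roughly, we apply it to $u(P)=1+\omega^P(E)/\varepsilon$, where $\varepsilon=\omega(E)/\omega(Q)$. This solution grows at most like a power of $1/\delta$, so the right side is bounded. Hence $\sigma(E)\log(1/\varepsilon)\le C\sigma(Q)$, which gives $A_\infty$.

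The second new ingredient is the weight in Lemma 3. It turns the transport term into a derivative in the direction transverse to the boundary. This removes all the higher-order estimates.

Several ideas are borrowed. Testing the equation for $\log u$ goes back to Moser [M], and logarithms of Green functions are paired with regularised distances in [FLM]. The flattening is the Dahlberg–Kenig–Nečas–Stein map, adapted to this group in [N]. The weight $s/B_{mm}$ that we modify, and the treatment of the off-diagonal coefficients, come from the Kenig–Pipher type integration by parts also used in [LN1].

### 1.4 Background used

We use four facts from the general potential theory of [LN2]. They hold with $\Lambda=\Lambda(m,M_1)$, and with $C,c_0\ge1$ and $\gamma>0$ depending only on $m,\kappa,M_1$. In (F2)–(F4), $P,P_0\in\Sigma$.

**(F1) Dirichlet problem** [LN2, Theorem 3.1]. For $f\in C_c(\Sigma)$, the function $u_f(P)=\int f\,d\omega^P$ solves $\mathcal Lu_f=0$ in $\Omega$. It extends continuously to $\overline\Omega$ with boundary values $f$.

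**(F2) Harnack inequality** [LN2, Lemma 4.15]. If $u\ge0$ solves $\mathcal Lu=0$ in $\Omega$ and $0<\rho\le r$, then
$$u(V_\rho(P))\le C(r/\rho)^\gamma\,u(V_r(P)).$$

**(F3) Doubling** [LN2, Theorem 3.6]. If $\mathcal B_\rho(P)\subset\mathcal B_{R/C}(P_0)$, then
$$\omega^{V_R(P_0)}(\Delta_{2\rho}(P))\le C\,\omega^{V_R(P_0)}(\Delta_\rho(P)).$$

**(F4) Change of pole** [LN2, Lemma 12.3]. If $\mathcal B_\rho(P)\subset\mathcal B_{R/c_0}(P_0)$ and $E\subset\Delta_\rho(P)$, then
$$\omega^{V_{c_0\rho}(P)}(E)\le C\,\frac{\omega^{V_R(P_0)}(E)}{\omega^{V_R(P_0)}(\Delta_\rho(P))}.$$

The proof in [LN1] imports all four, and we use them in the same generality. ([LN2] also normalises $A$ near infinity, for qualitative purposes only.) They involve neither (H3) nor (H4), and they do not imply absolute continuity. Indeed, for $m=1$ and $A=1$, solutions independent of $Y$ solve the heat equation, and absolute continuity can fail under (H1) alone [KW]. We use no result proved in [LN1] or [N].

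Note that $\Lambda>M_1$, because $V_r$ must lie in $\Omega$ when $\psi=M_1|t|^{1/2}$. Since $A$ is smooth, solutions are smooth in $\Omega$ by Hörmander's theorem [H].

Below, constants depend only on $m,\kappa,M_1,M_2,\Gamma$. The hypotheses are invariant under left translations and dilations. In §§2–4 we assume $0\in\Sigma$ and work at unit scale.

## 2. Flattening the boundary

We use coordinates $(s,\xi)\in(0,\infty)\times\mathbb R^{2m}$ and write
$$\nabla=(\nabla_x,\partial_s),\qquad D=x\cdot\nabla_y-\partial_t,\qquad\mathcal R=(0,1)\times(-2,2)^{2m}.$$
The divergence is taken in $(x,s)$, and $e_m$ is the unit vector in the $s$ direction.

Two classes of functions keep track of the estimates. They apply entrywise to vectors and matrices.

- We write $f\in\mathcal E$ ($f$ is an *error*) if $\int_{\mathcal R}|f|^2\,\frac{ds\,d\xi}{s}\le C$.
- We write $f\in\mathcal S$ ($f$ is *slowly varying*) if $f$ is smooth and independent of $y_m$, $|f|\le C$, and $s\nabla f,\ s^2Df\in\mathcal E$.

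The class $\mathcal E$ is closed under sums and multiplication by bounded functions. Hence $\mathcal S$ is closed under sums, products, and reciprocals of functions bounded below. For $0<\lambda\le1$, replacing $f(s,\xi)$ by $f(\lambda s,\xi)$ does not increase the integral defining $\mathcal E$. By (H3), $\beta\in\mathcal E$.

Fix $\varphi\in C_c^\infty(\mathcal B_1(0))$ on $p$-space, even in $x$, with $\int\varphi=1$. Put
$$\varphi_s(p)=s^{-n}\varphi(x/s,y/s^3,t/s^2),\qquad\psi_s(p)=\int\psi(q)\,\varphi_s(q^{-1}\circ p)\,dq.$$
Give $\partial_s$ and $\partial_{x_i}$ ($i<m$) order one, and give $D$ order two. The next estimate is standard (compare [N]).

**Lemma 1.** *Let $Z$ be a product of these derivatives, of total order $j\in\{1,2,3\}$. Then $s^{j-1}|Z\psi_s|\le C(m)M_1$. If $j\ge2$, then also $s^{j-1}|Z\psi_s(p)|\le C(m)\beta(p,s)$.*

*Proof.* The fields $\partial_{x_i}$ and $D$ are left invariant and homogeneous. Therefore
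$$Z[\varphi_s(q^{-1}\circ p)]=s^{-j}\tilde\varphi_s(q^{-1}\circ p)$$
for some $\tilde\varphi\in C_c^\infty(\mathcal B_1(0))$. Since $\varphi$ is even in $x$, the mollification fixes every affine function $L$ of $x$. Whenever $ZL=0$, we thus have
$$s^{j-1}|Z\psi_s(p)|=s^{j-1}|Z(\psi-L)_s(p)|\le Cs^{-n-1}\int_{\mathcal B_s(p)}|\psi-L|.$$
For the first claim, take $L$ to be the constant $\psi(p)$ and use (H1). If $j\ge2$, then $ZL=0$ for every affine $L$, and Cauchy–Schwarz gives the second claim. ∎

Choose $K=K(m,M_1)$ with $|\partial_s\psi_s|\le K-1$, and set
$$\Phi=Ks+\psi_s(p),\qquad J=\partial_s\Phi\in[1,2K],\qquad F(s,\xi)=(x,\Phi,Y,t).$$
Then $F$ is a diffeomorphism of $\{s>0\}$ onto $\Omega$ with Jacobian $J$. It extends continuously to $s=0$, where $\Phi=\psi$. By Lemma 1,
$$\nabla\Phi\in\mathcal S,\qquad sD\Phi\in\mathcal E,\qquad|sD\Phi|\le C.\tag{2}$$
By (H1), the height $H(P)=x_m-\psi(p)$ satisfies $\delta\le H\le(1+M_1)\delta$ in $\Omega$. Hence
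$$\delta\circ F\approx H\circ F\approx s.$$

Let $T=D+\Phi\,\partial_{y_m}$. Since $\Phi$ is independent of $y_m$, the formal adjoint of $T$ is $-T$. On functions independent of $y_m$ we have $T=D$.

**Lemma 2.** *There is a symmetric, uniformly elliptic matrix $B\in\mathcal S$ such that, whenever $\mathcal Lu=0$ in $\Omega$, the function $U=u\circ F$ satisfies*
$$\operatorname{div}(B\nabla U)+J\,TU-(D\Phi)\,\partial_sU=0.\tag{3}$$

*Proof.* The chain rule gives
$$(\nabla_Xu)\circ F=W\nabla U,\qquad W=\begin{pmatrix}I&-J^{-1}\nabla_x\Phi\\0&J^{-1}\end{pmatrix},$$
and
$$TU=\big((X\cdot\nabla_Y-\partial_t)u\big)\circ F+J^{-1}(D\Phi)\,\partial_sU.\tag{4}$$
Put $B=J\,W^{\mathsf T}(A\circ F)W$. This matrix is uniformly elliptic because $W$ and $W^{-1}$ are bounded. Changing variables in the weak formulation, for fixed $(Y,t)$, gives
$$J\,\big(\nabla_X\cdot(A\nabla_Xu)\big)\circ F=\operatorname{div}(B\nabla U).$$
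Together with (4), this proves (3).

By (2), $J,W\in\mathcal S$. It remains to check that $A\circ F\in\mathcal S$. The same chain rules applied to $A$, together with $|sD\Phi|\le C$, give
$$s|\nabla(A\circ F)|+s^2|D(A\circ F)|\le C\Big(\delta|\nabla_XA|+\delta^2|(X\cdot\nabla_Y-\partial_t)A|\Big)\circ F.$$
The right side lies in $\mathcal E$ by (H4), since $J\approx1$ and $F(\mathcal R)\subset\mathcal B_{C(m,M_1)}(0)$. ∎

## 3. The weight

Define $b=(b_1,\dots,b_{m-1})$ by $b_i=B_{im}/B_{mm}$, so that $b\in\mathcal S$.

**Lemma 3.** *There are smooth functions $h,g$ and a smooth vector field $N$, all independent of $y_m$, such that:*

1. *$h\approx s$, $\ Jh=\partial_sg$, and $Dg\in\mathcal E$;*
2. *$\operatorname{div}N=0$, $\ N-(b,1)\in\mathcal E$, and $B\nabla h-N\in\mathcal E$.*

*Proof.* Let $\alpha=J/B_{mm}\in\mathcal S$. Choose $C_1\ge1$ with $C_1^{-1}\le\alpha\le C_1$, and let $\theta=1/(2C_1)$. Suppressing the variable $\xi$, define
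$$g(s)=\frac1{1-\theta^2}\int_{\theta s}^sr\,\alpha(r)\,dr,\qquad h=\frac{\partial_sg}{J}=s\,w,\qquad w=\frac{\alpha(s)-\theta^2\alpha(\theta s)}{(1-\theta^2)J}.$$
Since $\theta^2\alpha(\theta s)\le\alpha(s)/4$, we have $w\approx1$ and so $h\approx s$. Moreover,
$$Dg(s)=\frac1{1-\theta^2}\int_\theta^1(\lambda s)^2(D\alpha)(\lambda s)\,\frac{d\lambda}{\lambda}.$$
This lies in $\mathcal E$ by Minkowski's inequality, because $s^2D\alpha\in\mathcal E$. This proves part 1.

In the same way, $s\partial_s\alpha\in\mathcal E$ gives
$$w-\frac1{B_{mm}}=\frac{\theta^2\big(\alpha(s)-\alpha(\theta s)\big)}{(1-\theta^2)J}=\frac{\theta^2}{(1-\theta^2)J}\int_\theta^1\lambda s\,(\partial_s\alpha)(\lambda s)\,\frac{d\lambda}{\lambda}\in\mathcal E.$$
Also $w\in\mathcal S$ and $\nabla h=we_m+s\nabla w$. Hence $\nabla h-e_m/B_{mm}\in\mathcal E$, and multiplying by $B$ gives
$$B\nabla h-(b,1)\in\mathcal E.$$
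Finally, set
$$N=\big(\partial_s(sb),\ 1-s\operatorname{div}_xb\big).$$
Then $\operatorname{div}N=0$ and $N-(b,1)=(s\partial_sb,\,-s\operatorname{div}_xb)\in\mathcal E$. This proves part 2. ∎

## 4. The logarithmic inequality

**Proposition 4.** *Let $u\in C(\overline\Omega)$ satisfy $u\ge1$ and $\mathcal Lu=0$ in $\Omega$. Put $v=\log(u\circ F)$. Then*
$$\int_{[-1,1]^{2m}}v(0,\xi)\,d\xi\le C+C\int_{\mathcal R}v^2\,ds\,d\xi.$$

*Proof.* We have $v\ge0$, and by (3),
$$B\nabla v\cdot\nabla v=-\operatorname{div}(B\nabla v)-J\,Tv+(D\Phi)\,\partial_sv.\tag{5}$$
Let $\zeta\in C_c^\infty(\mathcal R)$ with $0\le\zeta\le1$. Multiply (5) by $h\zeta^2$ and integrate with respect to $ds\,d\xi$.

For the diffusion term, $\operatorname{div}N=0$ gives
$$-\int h\zeta^2\operatorname{div}(B\nabla v)=\int\zeta^2(B\nabla h-N)\cdot\nabla v-\int v\,N\cdot\nabla(\zeta^2)+\int h\,B\nabla v\cdot\nabla(\zeta^2).$$
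For the transport term, $T(Jh)=D\partial_sg=\partial_sDg$ gives
$$-\int Jh\zeta^2\,Tv=\int v\,Jh\,T(\zeta^2)-\int(Dg)\,\partial_s(v\zeta^2).$$
Collect the errors in
$$G_1=B\nabla h-N+(hD\Phi-Dg)e_m,\qquad G_2=N-(b,1)+(Dg)e_m.$$
Both lie in $\mathcal E$, by Lemma 3 and (2). We obtain the identity
$$\begin{aligned}\int h\zeta^2B\nabla v\cdot\nabla v+\int v\,\partial_s(\zeta^2)={}&\int\big(\zeta^2G_1+hB\nabla(\zeta^2)\big)\cdot\nabla v-\int v\,G_2\cdot\nabla(\zeta^2)\\&+\int v\,\big(Jh\,T(\zeta^2)-b\cdot\nabla_x(\zeta^2)\big).\end{aligned}$$

Since $h\approx s$ and $B$ is elliptic, Young's inequality gives
$$\big|\big(\zeta^2G_1+hB\nabla(\zeta^2)\big)\cdot\nabla v\big|\le h\zeta^2B\nabla v\cdot\nabla v+C\Big(\frac{|G_1|^2}{s}+s|\nabla\zeta|^2\Big)$$
and
$$|v\,G_2\cdot\nabla(\zeta^2)|\le\frac{|G_2|^2}{s}+s\,v^2|\nabla\zeta|^2.$$
The terms containing $\nabla v$ cancel, leaving
$$\int v\,\partial_s(\zeta^2)\le C+C\int\Big(s(1+v^2)|\nabla\zeta|^2+v\,|T\zeta|+v\,|\nabla_x\zeta|\Big).\tag{6}$$

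It remains to let $\zeta$ reach the boundary. Fix a smooth $\chi$ with $0\le\chi\le1$, compactly supported in $[0,1)\times(-2,2)^{2m}$ and equal to $1$ on $\{0\}\times[-1,1]^{2m}$. Fix a smooth nonincreasing $\tau$ with $\tau=1$ on $(-\infty,1]$ and $\tau=0$ on $[2,\infty)$. For small $\varepsilon>0$, take
$$\zeta=\chi\,\tau_\varepsilon(s),\qquad\tau_\varepsilon(s)=\tau\Big(\frac{\log s}{\log\varepsilon}\Big).$$
The function $\tau_\varepsilon$ increases from $0$ to $1$ on $[\varepsilon^2,\varepsilon]$, and
$$\int_0^1s\,|\tau_\varepsilon'|^2\,ds\le\frac{C}{|\log\varepsilon|}\to0.$$

The function $v$ is continuous, hence bounded, on $\overline{\mathcal R}$. So the contribution of $\tau_\varepsilon'$ to the right side of (6) tends to zero. The fields $T$ and $\nabla_x$ annihilate $\tau_\varepsilon$ and have bounded coefficients on $\mathcal R$. Thus the right side of (6) has upper limit at most $C+C\int_{\mathcal R}v^2$.

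The measures $(\tau_\varepsilon^2)'\,ds$ are probability measures concentrating at $0$. Hence the left side of (6) tends to
$$\int(v\chi^2)(0,\xi)\,d\xi+\int_{\mathcal R}v\,\partial_s(\chi^2).$$
The last integral is at most $C+C\int_{\mathcal R}v^2$ in absolute value. The proposition follows. ∎

## 5. Proof of the theorem

Let $\omega=\omega^{V_R(P_{Q_0})}$ with $R\ge c\,\ell(Q_0)$. The constant $c=c(m,\kappa,M_1)$ is taken large enough for Steps 1 and 2.

**Step 1: positivity and doubling.** Take a continuous $f$ with $0\le f\le\mathbf 1_{Q_0}$ and $f(P_{Q_0})=1$. By (F1), $u_f(V_\rho(P_{Q_0}))>0$ for small $\rho$. So $\omega(Q_0)>0$ by (F2).

For large $c$, (1) and boundedly many applications of (F3) now give a constant $C_d\ge 1$ such that
$$0<\mu(\hat Q)\le C_d\,\mu(Q)\quad\text{whenever $Q$ is a child of a cube }\hat Q\subset Q_0,\tag{7}$$
for $\mu=\omega$. The same holds for $\mu=\sigma$.

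**Step 2: the main estimate.** We claim that, for dyadic $Q\subset Q_0$, Borel $E\subset Q$ and $\varepsilon>0$,
$$\omega(E)<\varepsilon\,\omega(Q)\quad\Longrightarrow\quad\sigma(E)\le\frac{C\,\sigma(Q)}{\log(1+1/\varepsilon)}.\tag{8}$$

By inner regularity of $\sigma$, we may assume that $E$ is compact. Translate and dilate so that $P_Q=0$, $\ell(Q)\approx1$ and $Q\subset\Delta_{1/2}(0)$. Then $\sigma(Q)\approx1$, and points of $Q$ have $\xi\in[-1,1]^{2m}$. By outer regularity of $\omega$, there is $f\in C_c(\Delta_1(0))$ with
$$f\ge0,\qquad f=1\text{ on }E,\qquad\int f\,d\omega\le\varepsilon\,\omega(Q).$$

We estimate $u_f$ at a point $P=F(s,\xi)$ with $(s,\xi)\in\mathcal R$. The point $P\circ V_\rho^{-1}$ has $x_m$-coordinate $x_m-\Lambda\rho$, and its $p$-coordinate is $p\circ(0,0,-\rho^2)$. By (H1),
$$\big|H(P\circ V_\rho^{-1})-(H(P)-\Lambda\rho)\big|\le M_1\rho.$$
Since $\Lambda>M_1$, the intermediate value theorem gives $\rho\approx H(P)\approx s$ for which $P'=P\circ V_\rho^{-1}$ lies in $\Sigma$. Thus $P=V_\rho(P')$.

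All such $P'$ lie within distance $C(m,M_1)$ of $0$. So there is $r_1=r_1(m,M_1)$ with
$$\rho\le r_1,\qquad Q\subset\Delta_1(0)\subset\Delta_{r_1}(P').$$
Since $0\in Q_0$ and $\ell(Q_0)\gtrsim1$, a large choice of $c$ ensures that $\mathcal B_{r_1}(P')\subset\mathcal B_{R/c_0}(P_{Q_0})$. Now (F2) and (F4) give
$$u_f(P)\le Cs^{-\gamma}\,u_f\big(V_{c_0r_1}(P')\big)\le Cs^{-\gamma}\,\frac{\int f\,d\omega}{\omega(\Delta_{r_1}(P'))}\le C\varepsilon\,s^{-\gamma}.$$

Apply Proposition 4 to $u=1+u_f/\varepsilon$. On $\mathcal R$ we have $0\le v\le C+\gamma\log(1/s)$, so $\int_{\mathcal R}v^2\le C$. On $E$ we have $u=1+1/\varepsilon$. Since $d\sigma\le C\,d\xi$, we conclude that
$$\sigma(E)\log(1+1/\varepsilon)\le C,$$
which is (8).

**Step 3: power bounds.** The passage from (7) and (8) to $A_\infty$ is the classical argument of Coifman and Fefferman [CF], which [LN1] also invokes. We include it for completeness.

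By (8), there is $a\in(0,\frac12)$ such that $\omega(E)\le a\,\omega(Q)$ implies $\sigma(E)\le\frac12\sigma(Q)$. If instead $\sigma(E)\le a\,\sigma(Q)$, then $\sigma(Q\setminus E)>\frac12\sigma(Q)$, so $\omega(Q\setminus E)>a\,\omega(Q)$. Thus, for both $(\mu,\nu)=(\omega,\sigma)$ and $(\mu,\nu)=(\sigma,\omega)$, and all $E\subset Q\subset Q_0$,
$$\mu(E)\le a\,\mu(Q)\quad\Longrightarrow\quad\nu(E)\le(1-a)\,\nu(Q).\tag{9}$$

Put $\lambda=a/C_d$. Let $E$ be relatively open in $Q$, with $\mu(E)\le\lambda^k\mu(Q)$ for some $k\ge1$. For $1\le j\le k$, let $O_j$ be the union of the maximal dyadic cubes $Q'\subset Q$ with $\mu(E\cap Q')>\lambda^j\mu(Q')$. None of these cubes is $Q$, and
$$E\subset O_1\subset\dots\subset O_k\subset Q.$$
If $Q'$ is one of the maximal cubes defining $O_{j+1}$, then maximality and (7) give
$$\mu(O_j\cap Q')\le\lambda^{-j}\mu(E\cap Q')\le\lambda^{-j}C_d\lambda^{j+1}\mu(Q')=a\,\mu(Q').$$
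Applying (9) in each $Q'$ and summing, we get $\nu(O_j)\le(1-a)\nu(O_{j+1})$. Therefore $\nu(E)\le(1-a)^{k-1}\nu(Q)$. This bound is trivial for $k=0$.

Define $\eta\in(0,1)$ by $\lambda^\eta=1-a$. Optimising in $k$ gives
$$\frac{\nu(E)}{\nu(Q)}\le4\Big(\frac{\mu(E)}{\mu(Q)}\Big)^\eta.$$
Outer regularity of $\mu$ extends this to all Borel $E\subset Q$. The two choices of $(\mu,\nu)$ give the two inequalities of the theorem, with $\tilde c=4^{1/\eta}$. ∎

## References

[Ch] M. Christ, *A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral*, Colloq. Math. 60/61 (1990), 601–628.

[CF] R. Coifman and C. Fefferman, *Weighted norm inequalities for maximal functions and singular integrals*, Studia Math. 51 (1974), 241–250.

[DPP] M. Dindoš, S. Petermichl and J. Pipher, *BMO solvability and the $A_\infty$ condition for second order parabolic operators*, arXiv:1510.05813.

[FLM] J. Feneuil, L. Li and S. Mayboroda, *Green functions and smooth distances*, arXiv:2211.05318.

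[H] L. Hörmander, *Hypoelliptic second order differential equations*, Acta Math. 119 (1967), 147–171.

[HL] S. Hofmann and J. L. Lewis, *The Dirichlet problem for parabolic operators with singular drift terms*, Mem. Amer. Math. Soc. 151 (2001), no. 719.

[KW] R. Kaufman and J.-M. Wu, *Parabolic measure on domains of class Lip 1/2*, Compositio Math. 65 (1988), 201–207.

[KKiPT] C. Kenig, B. Kirchheim, J. Pipher and T. Toro, *Square functions and the $A_\infty$ property of elliptic measures*, J. Geom. Anal. 26 (2016), 2383–2410.

[KKPT] C. Kenig, H. Koch, J. Pipher and T. Toro, *A new approach to absolute continuity of elliptic measure, with applications to non-symmetric equations*, Adv. Math. 153 (2000), 231–298.

[KP] C. Kenig and J. Pipher, *The Dirichlet problem for elliptic equations with drift terms*, Publ. Mat. 45 (2001), 199–217.

[LM] J. L. Lewis and M. Murray, *The method of layer potentials for the heat equation in time-varying domains*, Mem. Amer. Math. Soc. 114 (1995), no. 545.

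[LN1] M. Litsgård and K. Nyström, *On the fine properties of parabolic measures associated to strongly degenerate parabolic operators of Kolmogorov type*, Adv. Math. 387 (2021); arXiv:2012.04278.

[LN2] M. Litsgård and K. Nyström, *Potential theory for a class of strongly degenerate parabolic operators of Kolmogorov type with rough coefficients*, J. Math. Pures Appl. 157 (2022), 45–100; arXiv:2012.03654. Lemma numbers are as cited in [LN1].

[LN3] M. Litsgård and K. Nyström, *A structure theorem for elliptic and parabolic operators with applications to homogenization of operators of Kolmogorov type*, Anal. PDE 16 (2023), 1547–1588.

[M] J. Moser, *On Harnack's theorem for elliptic differential equations*, Comm. Pure Appl. Math. 14 (1961), 577–591.

[N] K. Nyström, *The $A_\infty$-property of the Kolmogorov measure*, Anal. PDE 10 (2017), 1709–1756.
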